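\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{{\mathbb R}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\z{{\mathbb Z}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\cone{\mathcal{C}}
\def\St{\mathcal{S}}
\def\re{\operatorname{Re}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}

\title[Domains of attraction for transient RWRE]{Domains of attraction and local limit laws for transient random walks in random environment on $\z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
For an arbitrary i.i.d.\ environment on $\z$ in which the walk is transient to the right, we prove that the hitting time of the level $n$ has a non-degenerate limit law if and only if Kesten's series lies in the domain of attraction of a stable law. The index is the same, and the normalizing and centering sequences are explicit over the whole range $0<\kappa\le2$. Whenever this limit law exists, annealed local limit theorems hold for the hitting times and for the position of the walk.}

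\bigskip

\section{Introduction}

Solomon \cite{solomon} discovered that a random walk in an i.i.d.\ environment on $\z$ can be transient and yet have zero speed. The fluctuations of the transient walk were found by Kesten, Kozlov and Spitzer \cite{kks}. Write $\rho$ for the ratio of the probabilities of a left and a right step, and suppose that
\begin{equation}\label{KKS}
E[\rho^\kappa]=1,\qquad E[\rho^\kappa\log^+\rho]<\infty,\qquad \log\rho\ \text{is non-lattice},
\end{equation}
for some $\kappa>0$. Then the hitting times have a stable limit of index $\min(\kappa,2)$. Enriquez, Sabot and Zindy \cite{esz} identified this limit for $\kappa<1$, in terms of the tail of the series $R=1+\rho_1+\rho_1\rho_2+\cdots$ studied by Kesten \cite{kesten}. Together with Tournier \cite{estz}, they then treated $1\le\kappa<2$.

The conditions (\ref{KKS}) come from renewal theory, and they are not necessary. Kevei \cite{kevei} found regularity assumptions on $\rho$ under which the tail of $R$ is still regularly varying, although the logarithmic moment is infinite or $E[\rho^\kappa]<1$. Basrak and Kevei \cite{bk} used them to extend the stable limit theorem, and also described the characteristic function of the limit. These are the weakest sufficient conditions that we know of. Annealed local limit theorems are due to Dolgopyat and Goldsheid \cite{dg1,dg2} in the diffusive regime $\kappa>2$, and to Devulder \cite{devulder} for Sinai's recurrent walk. We know of none in the transient regime with $\kappa\le2$, even under (\ref{KKS}).

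In this paper we assume nothing but transience. We show that the hitting times have a limit law exactly when sums of independent copies of $R$ have one. In all such cases we compute the constants and prove local limit theorems for the hitting times and for the position.

We do not cut the potential into valleys. We start from the classical continued fraction for the quenched Laplace transform of a hitting time (see for instance \cite{cgz}), and apply to it the transfer operator method of Nagaev and Guivarc'h. The main point is that the leading eigenvalue is given, up to a quadratic error, by an explicit functional $\Phi$ of two independent copies of $R$. No asymptotic information on the tail of $R$ is needed for this. Essentially the same recursion was studied by Derrida and Hilhorst \cite{dh}, and by Genovese, Giacomin and Greenblatt \cite{ggg}, for the Lyapunov exponent, which is the quenched counterpart of our eigenvalue.

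To prove necessity we have to recover the tail of $R$ from $\Phi$. Inverse problems of this kind usually require that a Mellin transform has no zero on a vertical line, see \cite{jmrs}, and we have no such information here. We use the telescoping argument of Goldie \cite{goldie} to express both quantities through the renewal measure of the potential. The doubtful factor then appears twice in $\Phi$ and once in the tail of $R$, so that its zeros do no harm.

Section \ref{s:results} contains the statements. Sections \ref{s:cf} and \ref{s:laplace} deal with the Laplace transform, and Section \ref{s:phi} with $\Phi$. The limit theorems and a counterexample are proved in Sections \ref{s:thm1}--\ref{s:cor}. Section \ref{s:lattice} is about lattice environments.

\section{Notations and main results}\label{s:results}

The environment $\omega=(\omega_i)_{i\in\z}$ is an i.i.d.\ sequence in $(0,1)$, with law $P$ and expectation $E$. Under the quenched law $P^x_\omega$, the walk $(X_n)$ starts from $x$ and jumps from $i$ to $i+1$ with probability $\omega_i$, and to $i-1$ otherwise. The annealed law of the walk started from $0$ is $\p$, with expectation $\e$, and $\tau(x)$ is the hitting time of $x$. Set
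$$
\rho_i:=\frac{1-\omega_i}{\omega_i},\qquad V(k):=\sum_{i=1}^k\log\rho_i,\qquad R:=\sum_{k\ge0}\ee^{V(k)},\qquad U:=R-1 .
$$
Our only standing assumption is that $R<\infty$ a.s. It is equivalent to $X_n\to+\infty$ a.s., and it holds if $E[\log\rho_0]<0$, see \cite{solomon}.

We write $\rho$ for a copy of $\rho_0$, and $(R',U')$ for a copy of $(R,U)$, each independent of everything else. Thus $\rho R$ has the law of $U$. Given $R'$, let $Y$ be uniform on $[U',R']$. The density of $Y$ is $p_Y(v)=P\{U\le v<R\}\le1$. We put
$$
\gamma(w):=E[R^w-U^w]=wE[Y^{w-1}].
$$
If $E[R^s]<\infty$, this function is analytic in the strip $0<\re w<1+s$.

The variable $R$ is in the domain of attraction of a stable law of index $\kappa\in(0,2]$ if and only if the following condition holds (\cite{feller}, XVII.5):
\begin{itemize}
\item[$(D_\kappa)$] the function $Q$ is regularly varying with index $-\kappa$ at infinity, where $Q(a):=P\{R>a\}$ if $\kappa<2$, and $Q(a):=a^{-2}E[R^2;R\le a]$ if $\kappa=2$.
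\end{itemize}
This includes the case $E[R^2]<\infty$. Under $(D_\kappa)$, choose $a_n$ so that
$$
nQ(a_n)\to1\ \text{ if }E[R^2]=\infty,\qquad a_n^2=\tfrac n2\big(E[RU]+\Var R\big)\ \text{ if }E[R^2]<\infty .
$$
Let $\mu(a)$ be $0$, $E[R;R\le a]$ or $E[R]$, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. Define
$$
K_\kappa:=\frac{\pi\kappa\,\gamma(\kappa)}{|\sin(\pi\kappa)|}\quad(\kappa\ne1,2),\qquad K_1:=1,\qquad K_2:=\gamma(2)=2E[R]-1,
$$
$$
A_n:=2K_\kappa^{1/\kappa}a_n,\qquad
B_n:=\begin{cases}0&\text{if }\kappa<1,\\ n(2\mu(a_n)-1)-2\gamma'(1)a_n&\text{if }\kappa=1,\\ n(2E[R]-1)&\text{if }\kappa>1.\end{cases}
$$
Finally, $\St_\kappa$ is the stable variable for which $\log E[\ee^{-z\St_\kappa}]$, $\re z\ge0$, equals $-z^\kappa$, $z\log z$ or $z^\kappa$, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. Its density is $f_\kappa$.

\begin{theorem}\label{t:main}
The hitting times $\tau(n)$ can be centered and normalized so as to converge under $\p$ to a non-degenerate law if and only if $(D_\kappa)$ holds for some $\kappa\in(0,2]$. In this case
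$$
\frac{\tau(n)-B_n}{A_n}\stackrel{\rm law}{\longrightarrow}\St_\kappa,
$$
and moreover
$$
\sup_{m\in n+2\z}\Big|\frac{A_n}2\,\p\{\tau(n)=m\}-f_\kappa\Big(\frac{m-B_n}{A_n}\Big)\Big|\longrightarrow0 .
$$
\end{theorem}

\begin{theorem}\label{t:position}
Assume $(D_\kappa)$. If $\kappa<1$, set
$$
x_n:=0,\qquad d_n:=\frac1{2^\kappa K_\kappa P\{R>n\}},\qquad \mathcal Z:=\St_\kappa^{-\kappa},\qquad \mathcal I:=(0,\infty).
$$
If $1\le\kappa\le2$, set
$$
x_n:=\min\{x\ge1:B_x\ge n\},\qquad d_n:=\frac{A_{x_n}}{2\mu(a_{x_n})-1},\qquad \mathcal Z:=-\St_\kappa,\qquad \mathcal I:=\R .
$$
Let $g_\kappa$ be the density of $\mathcal Z$. Then
$$
\frac{d_n}2\,\p\{X_n=x\}-g_\kappa\Big(\frac{x-x_n}{d_n}\Big)\longrightarrow0,
$$
uniformly over the $x\in n+2\z$ such that $(x-x_n)/d_n$ lies in a given compact subset of $\mathcal I$. In particular, $(X_n-x_n)/d_n$ converges in law to $\mathcal Z$.
\end{theorem}

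\begin{remark}
Under (\ref{KKS}) one has $P\{R>x\}\sim C_Kx^{-\kappa}$ and $\gamma(\kappa)=\kappa C_KE[\rho^\kappa\log\rho]$, see \cite{kesten,goldie}. For $\kappa<1$ this gives
$$
A_n\sim2\Big(\frac{\pi\kappa^2}{\sin(\pi\kappa)}C_K^2E[\rho^\kappa\log\rho]\,n\Big)^{1/\kappa},
$$
so the two convergences in law reduce to the main theorem of \cite{esz}. Our theorems also apply, for $\kappa<2$, whenever the tail estimates of \cite{kevei} do.
\end{remark}

Both theorems rest on the next formula, which requires no regularity of the law of $\rho$. For $\re z\ge0$, let
\begin{equation}\label{Phi}
\Phi(z):=E\Big[\frac1{1+zRU'}-\frac1{1+zRR'}\Big]=E\Big[\frac{zR}{(1+zRY)^2}\Big].
\end{equation}

\begin{theorem}\label{t:laplace}
Let $0<s\le1$, and assume that $E[\rho^{s'}]<1$ for some $s'>s$. There are $r_0>0$, $\vartheta<1$ and functions $c$, $\Lambda$ such that, uniformly in $n\ge0$ and in $z$ with $\re z\ge0$ and $0<|z|\le r_0$,
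$$
\e\big[\ee^{-z(\tau(n)+n)/2}\big]=c(z)\ee^{-n\Lambda(z)}+O(\vartheta^n),\qquad \Lambda(z)=\Phi(z)+O(|z|^{2s}).
$$
Moreover $c(z)\to1$ as $z\to0$.
\end{theorem}

One might hope to drop the logarithmic moment in (\ref{KKS}) at the price of a different normalization. The necessity part of Theorem \ref{t:main} rules this out.

\begin{corollary}\label{c:counter}
For each $\kappa\in(0,2)$ there is an environment, with $E[\rho^\kappa]=1$ and $\log\rho$ non-lattice, for which no centering and normalization of $\tau(n)$ has a non-degenerate limit law.
\end{corollary}

The letters $c$ and $C$ without argument denote positive constants that may change at each occurrence. We freely use Karamata's theorem and Potter's bounds \cite{bgt}.

\section{A continued fraction}\label{s:cf}

Let $L_n:=(\tau(n)-n)/2$ be the number of left steps before $\tau(n)$. Fix a complex number $\zeta\ne1$ with $|\zeta|\le1$, and put
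$$
\eps:=1-\zeta,\qquad r:=|\eps| .
$$
Give each path the weight $\zeta^{\text{number of left steps}}$. Let $\varphi_k$ be the expected weight under $P_\omega^k$ of the path stopped at $\tau(k+1)$. Set
$$
y_k:=1-\zeta\varphi_k,\qquad \Pi_n:=\varphi_1\cdots\varphi_n,\qquad R_k:=1+\rho_k+\rho_k\rho_{k-1}+\cdots .
$$
The variables $\varphi_k$, $y_k$, $R_k$ depend only on $(\omega_i)_{i\le k}$, and $R_k$ has the law of $R$. By the Markov property and stationarity, $\e[\zeta^{L_n}]=E[\Pi_n]$. Conditioning on the first step gives $\varphi_k=\omega_k+(1-\omega_k)\zeta\varphi_{k-1}\varphi_k$, that is,
\begin{equation}\label{rec}
\varphi_k=\frac1{1+\rho_ky_{k-1}},\qquad y_k=F(\rho_ky_{k-1}),\qquad F(x):=\frac{\eps+x}{1+x}=1-\frac\zeta{1+x}.
\end{equation}
Iterating $y_n=\varphi_n(\eps+\rho_ny_{n-1})$, we obtain
\begin{equation}\label{series}
y_n=\eps\sum_{k\ge0}\rho_n\cdots\rho_{n-k+1}\,\varphi_n\cdots\varphi_{n-k}.
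\end{equation}

Let $\cone$ be the closed convex cone generated by $1$ and $\eps$, and let $\cone_2:=\{y\in\cone:|y|\le2\}$. Since $\re\eps\ge0$, the opening of $\cone$ is at most $\pi/2$, whence
\begin{equation}\label{cone}
|x+x'|^2\ge|x|^2+|x'|^2,\qquad x,x'\in\cone .
\end{equation}

\begin{lemma}\label{l:cf}
We have $F(\cone)\subset\cone_2$. Almost surely, $y_k\in\cone_2$ and
\begin{equation}\label{ybounds}
r/3\le|y_k|\le rR_k,\qquad |1-\varphi_k|\le\min(1,rR_k).
\end{equation}
Furthermore,
\begin{equation}\label{Pibounds}
E|\Pi_n|\le\ee^{-cnr^2},\qquad |\Pi_n|\le\frac6r\,\ee^{V(i)-V(j)}\quad(0\le i<j\le n).
\end{equation}
\end{lemma}

\begin{proof}
By conjugation we may suppose $\arg\eps\ge0$. For $x\in\cone\setminus\{0\}$,
$$0\le\arg(1+x)\le\arg x\le\arg(\eps+x)\le\arg\eps .$$
Hence $F(\cone)\subset\cone_2$. The map $F$ is $1$-Lipschitz on the right half-plane, which contains every $y_k$, and $\rho_k\cdots\rho_{k-j}\to0$ as $j\to\infty$. So $y_k$ is the limit of the recursion (\ref{rec}) started from $0$ in the remote past, and $y_k\in\cone_2$.

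By (\ref{cone}), $|F(x)|\ge\max(r,|x|)/(1+|x|)\ge r/(1+r)\ge r/3$ on $\cone$. The upper bound on $|y_k|$ follows from (\ref{series}), and $|1-\varphi_k|\le\min(1,\rho_k|y_{k-1}|)$. This proves (\ref{ybounds}).

Next, $|\varphi_k|\le(1+\rho_k^2r^2/9)^{-1/2}$, and these upper bounds are i.i.d.\ with mean at most $1-cr^2$. Finally $|y_k|\ge\rho_k|\varphi_k||y_{k-1}|$, so that $2\ge|y_j|\ge\frac r3\ee^{V(j)-V(i)}|\Pi_n|$.
\end{proof}

\section{Annealed Laplace transform of the hitting times}\label{s:laplace}

In this section we work under the assumption of Theorem \ref{t:laplace}. It implies $\theta:=E[\rho^s]<1$ and, by subadditivity or Minkowski's inequality, $E[R^{s'}]<\infty$. For a function $f$ on $\cone_2$, let $[f]$ be its $s$-H\"older seminorm, and let $\|f\|:=|f|_\infty+[f]$. All constants are independent of $\zeta$.

\begin{proposition}\label{p:main}
There is $\vartheta<1$ such that, for $r$ small enough, there are a number $\lambda$ with $|\lambda|\le1$ and a linear form $\ell$, both depending on $\zeta$, with
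\begin{equation}\label{spectral}
E[\Pi_nf(y_n)]=\ell(f)\lambda^n+O(\vartheta^n\|f\|),\qquad n\ge0 .
\end{equation}
As $r\to0$, we have $\ell(f)=f(0)+o(1)\|f\|$. If $\zeta=\ee^{-z}$ with $z\to0$, then
\begin{equation}\label{Lambda}
\Lambda(z):=z-\log\lambda=\Phi(z)+O(|z|^{2s}).
\end{equation}
\end{proposition}

Since $(\tau(n)+n)/2=L_n+n$, Theorem \ref{t:laplace} is the case $f=1$.

\subsection{The transfer operator}
Define
$$
Tf(y):=E\Big[\frac{f(F(\rho y))}{1+\rho y}\Big],\qquad y\in\cone_2 .
$$
By (\ref{rec}), $E[\Pi_nf(y_n)]=E[T^nf(y_0)]$.

\begin{lemma}\label{l:gap}
For $r$ small enough, there are a projection $\mathcal P$ of rank one and a number $\lambda$ with $|\lambda|\le1$ such that $\|T^n-\lambda^n\mathcal P\|\le C\vartheta^n$, where $\vartheta<1$ does not depend on $\zeta$.
\end{lemma}

\begin{proof}
We have $|Tf|_\infty\le|f|_\infty$. Since $F$ is $1$-Lipschitz and
$$\Big|\frac1{1+\rho y}-\frac1{1+\rho y'}\Big|\le\min(2,\rho|y-y'|)\le2\rho^s|y-y'|^s,$$
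we also have $[Tf]\le\theta[f]+2|f|_\infty$. Therefore
\begin{equation}\label{DF}
[T^nf]\le\theta^n[f]+C|f|_\infty .
\end{equation}
If $\tilde y_k$ solves (\ref{rec}) with $\tilde y_0=y$, then $|\tilde y_k|\le r+\rho_k|\tilde y_{k-1}|$, so that $E|\tilde y_k|^s\le Cr^s+\theta^k|y|^s$. This has two consequences. First, if $f(0)=0$, then $|T^Nf|_\infty\le C(r^s+\theta^N)[f]$, and (\ref{DF}) gives $\|T^{2N}f\|\le C(r^s+\theta^N)\|f\|$. Second, the function $u:=T^{2N}1$ satisfies $|u(0)-1|\le CNr^s$. Also $\|u\|\le C$. Thus, for $Nr^s$ small, the projection $\mathcal P_0f:=f(0)u/u(0)$ satisfies
$$
\|\mathcal P_0\|\le C,\qquad\|T^{2N}-\mathcal P_0\|\le C(Nr^s+\theta^N),
$$
with $C$ independent of $N$.

The resolvent $(w-\mathcal P_0)^{-1}=\mathcal P_0/(w-1)+(1-\mathcal P_0)/w$ is bounded by a constant on $\{|w|\ge\frac12,\ |w-1|\ge\frac14\}$. Fix $N$ large, and then take $r$ small. On this set the resolvent of $T^{2N}$ then exists and is uniformly close to that of $\mathcal P_0$. Its Riesz projection $\mathcal P$ for the circle $|w-1|=\frac14$ is therefore close to $\mathcal P_0$, and has rank one. Integration over $|w|=\frac12$ gives $\|T^{2Nk}(1-\mathcal P)\|\le C2^{-k}$. As $\mathcal P$ commutes with $T$, we have $T\mathcal P=\lambda\mathcal P$ for some $\lambda$, and $|\lambda|\le1$ because $T$ contracts the supremum norm.
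\end{proof}

\subsection{Preparatory lemmas}
We compute $\lambda$ by means of the test function
$$G(y):=E\Big[\frac1{1+Uy}\Big]=E\Big[\frac1{1+\rho Ry}\Big],$$
which satisfies $G(0)=1$ and $\|G\|\le C$. The first expression gives $TG(y)=E[(1+\rho Ry+\eps U)^{-1}]$. Hence $G-TG=H$, where
$$
H(y):=E\Big[\frac1{1+\rho Ry}-\frac1{1+\rho Ry+\eps U}\Big],\qquad y\in\cone .
$$

\begin{lemma}\label{l:H}
For $y,y'\in\cone$ with $y'\neq0$,
$$
|H(y)|\le Cr^s,\qquad|H(y)-H(y')|\le Cr^s\min\Big(1,\frac{|y-y'|}{|y'|}\Big).
$$
\end{lemma}

\begin{proof}
For $x,w\in\cone$, let $h(x):=w/((1+x)(1+x+w))$. By (\ref{cone}), $|h(x)|\le\min(1,|w|)$ and $|xh'(x)|\le2|h(x)|$. Take $w=\eps U$ and $x=\rho Ry$, and note that $E[\min(1,rU)]\le Cr^s$. This gives the first bound, and hence the second one when $|y-y'|>|y'|/2$. Otherwise, integrate $h'$ along the segment from $\rho Ry'$ to $\rho Ry$, on which $|x|\ge\rho R|y'|/2$.
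\end{proof}

\begin{lemma}\label{l:decouple}
Let $\Phi_*:=E[H(\eps R')]$. Uniformly in $n\ge0$,
$$E[\Pi_nH(y_n)]=\Phi_*E[\Pi_n]+O(r^{2s}).$$
\end{lemma}

\begin{proof}
Put $\pi_k:=\rho_n\cdots\rho_{n-k+1}$, with $\pi_0=1$, and $\delta_k:=\sum_{j=n-k}^n|1-\varphi_j|$. Let $p:=s'/s$, and let $p'$ be its conjugate exponent. Since $|1-\varphi_j|\le(rR_j)^s$ and $\min(1,\pi_k)^{p'}\le\pi_k^s$, we have
\begin{equation}\label{holder}
\sum_{k\ge0}\|\delta_k\|_{L^p}\,\|\min(1,\pi_k)\|_{L^{p'}}\le Cr^s\sum_{k\ge0}(k+1)\theta^{k/p'}\le Cr^s .
\end{equation}
By (\ref{series}) and $R_n=\sum_k\pi_k$,
$$\frac{|y_n-\eps R_n|}{rR_n}\le\sum_{k\ge0}\min(1,\pi_k)\,\delta_k .$$
Lemma \ref{l:H} and (\ref{holder}) then give $E|H(y_n)-H(\eps R_n)|\le Cr^{2s}$.

It remains to bound $\Cov(\Pi_n,H(\eps R_n))$, where $\Cov(\xi,\xi'):=E[\xi\xi']-E[\xi]E[\xi']$. Write $H(\eps R_n)=H(\eps)+\sum_{k\ge1}\Delta_k$, with
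$$\Delta_k:=H\big(\eps(\pi_0+\dots+\pi_k)\big)-H\big(\eps(\pi_0+\dots+\pi_{k-1})\big).$$
By Lemma \ref{l:H}, $|\Delta_k|\le Cr^s\min(1,\pi_k)$. The variable $\Delta_k$ is independent of $\Pi_{(n-k)^+}$, and $|\Pi_n-\Pi_{(n-k)^+}|\le\delta_k$. Hence $|\Cov(\Pi_n,\Delta_k)|\le2\|\delta_k\|_{L^p}\|\Delta_k\|_{L^{p'}}$. By (\ref{holder}), the sum over $k$ is at most $Cr^{2s}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}
Lemma \ref{l:gap} gives (\ref{spectral}) with $\ell(f):=E[\mathcal Pf(y_0)]$. On the other hand, (\ref{ybounds}) gives
\begin{equation}\label{trivial}
E[\Pi_nf(y_n)]=f(0)+O\big((n+1)r^s\|f\|\big).
\end{equation}
Let $n=O(\log(1/r))$ be the first integer with $\vartheta^n\le r^2$. Both $\ell(1)\lambda^n$ and $\ell(1)\lambda^{n+1}$ equal $1+O(nr^s)$. So $\lambda=1+O(nr^s)$ and $\lambda^n\to1$ as $r\to0$. Comparing (\ref{spectral}) with (\ref{trivial}) now yields $\ell(f)=f(0)+o(1)\|f\|$.

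Let $b_n:=E[\Pi_nG(y_n)]$. Then $b_n=E[\Pi_n]+O(r^s)$ and $b_n-b_{n+1}=E[\Pi_nH(y_n)]$. Since $\Phi_*=O(r^s)$, Lemma \ref{l:decouple} gives $b_{n+1}=(1-\Phi_*)b_n+O(r^{2s})$. For our choice of $n$, we also have $b_{n+1}=\lambda b_n+O(r^2)$ and $b_n\to1$. Therefore
$$\lambda=1-\Phi_*+O(r^{2s}),\qquad\Lambda(z)=\eps+\Phi_*+O(r^{2s}).$$
As $\rho R'$ has the law of $U'$, and $RU'+U=RR'-1$,
$$
\Phi(\eps)-\Phi_*=E\Big[\frac1{1+\eps(RR'-1)}-\frac1{1+\eps RR'}\Big]=\eps+O(r^{1+s}).
$$
Finally, differentiating (\ref{Phi}), we get for $\re z\ge0$
$$|z\Phi'(z)|\le E\Big[\frac{|z|R}{|1+zRY|^2}\Big]\le2\Phi(|z|)\le2E[\min(1,|z|R)]\le C|z|^s.$$
Since $z-\eps=O(r^2)$, it follows that $\Phi(z)-\Phi(\eps)=O(r^{1+s})$. This proves (\ref{Lambda}). \hfill$\Box$

\section{From Kesten's series to $\Phi$, and back}\label{s:phi}

If $E[R^v]<\infty$ for some $v>0$, then $E[\rho^v]=E[U^v]/E[R^v]<1$. So $(D_\kappa)$ implies
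\begin{equation}\label{moments}
E[\rho^v]<1\qquad\text{for all }0<v<\kappa .
\end{equation}
Whenever (\ref{moments}) holds, we fix $s\in(\kappa/2,\kappa)$ if $\kappa\le1$, and $s=1$ if $\kappa>1$. Theorem \ref{t:laplace} applies with this $s$. If $\kappa<2$, then $1+s\ge2s>\kappa$. We write
$$
q(t):=\re\Phi(-it)=E[J(tR)],\qquad J(x):=E\Big[\frac{2x^2Y}{(1+x^2Y^2)^2}\Big].
$$

\begin{proposition}\label{p:abel}
Assume $(D_\kappa)$. For $\re z\ge0$, $z\ne0$,
$$
\lim_{a\to\infty}\frac{\Phi(z/a)-z\mu(a)/a}{Q(a)}=
\begin{cases}K_\kappa z^\kappa&\text{if }\kappa<1,\\-z\log z-\gamma'(1)z&\text{if }\kappa=1,\\-K_\kappa z^\kappa&\text{if }\kappa>1.\end{cases}
$$
In particular, $q(1/a)/Q(a)$ has a positive finite limit.
\end{proposition}

\begin{proposition}\label{p:tauber}
Let $\kappa\in(0,2]$. If (\ref{moments}) holds and $q$ is regularly varying with index $\kappa$ at $0^+$, then $(D_\kappa)$ holds.
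\end{proposition}

\subsection{Proof of Proposition \ref{p:abel}}
Let $\chi(x)$ be $0$, ${\bf 1}_{\{x\le1\}}$ or $1$, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. The numerator is $E[f(R/a)]$, where
$$f(x):=E\Big[\frac{zx}{(1+zxY)^2}\Big]-zx\chi(x).$$
The first term equals $E[(1+zxU')^{-1}-(1+zxR')^{-1}]$. It is $O(\min(x,1))$, and it differs from $zx$ by $O(x^{1+s})$.

If $\kappa<2$, we deduce that $|f(x)|\le C\min(x^{\kappa-\eta},x^{\kappa+\eta})$ for some $\eta>0$. As $f$ is continuous except possibly at $1$, regular variation and Karamata's theorem give
$$\frac{E[f(R/a)]}{Q(a)}\longrightarrow\int_0^\infty f(x)\,\kappa x^{-\kappa-1}\d x .$$
For $\re w\ge0$, $w\ne0$, we have the Beta integrals
$$
\int_0^\infty\Big(\frac1{(1+wx)^2}-\chi(x)\Big)\frac{\d x}{x^\kappa}=
\begin{cases}\pi\kappa\,w^{\kappa-1}/\sin(\pi\kappa)&\text{if }\kappa\ne1,\\-1-\log w&\text{if }\kappa=1.\end{cases}
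$$
Take $w=zY$, and use $\kappa E[Y^{\kappa-1}]=\gamma(\kappa)$ and $1+E[\log Y]=\gamma'(1)$. Fubini's theorem applies because $Y^{\kappa-1}$ and $|\log Y|$ are integrable.

If $\kappa=2$, then $f(x)/x^2\to-2z^2E[Y]=-\gamma(2)z^2$ as $x\to0$, and $|f(x)|\le Cx$. For each $\eta>0$, $(D_2)$ gives $E[R^2;R\le\eta a]\sim a^2Q(a)$ and $E[R;R>\eta a]=o(aQ(a))$. Splitting the expectation at $R=\eta a$ and letting $\eta\to0$ gives the result. \hfill$\Box$

\subsection{The renewal measure of the potential}
Let $\nu:=\sum_{k\ge0}P\{\ee^{V(k)}\in\cdot\}$. For a bounded function $f$ on $(0,\infty)$ with $f(0^+)=0$, put
$$Df(y):=E[f(yR)-f(yU)].$$
We have $E[Df(t\ee^{V(k)})]=E[f(t\ee^{V(k)}R')]-E[f(t\ee^{V(k+1)}R')]$. Summing over $k$, as in \cite{goldie}, gives
\begin{equation}\label{telescope}
E[f(tR)]=\int Df(ty)\,\nu(\mathrm dy),\qquad t>0,
\end{equation}
provided the integrand is nonnegative or integrable.

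If $f$ is $C^1$, then $Df(y)=yE[f'(yY)]$. Write $\widehat f(w):=\int_0^\infty f(y)y^{-w-1}\d y$. If $\int_0^\infty|f'(y)|y^{-\kappa}\d y<\infty$, then Fubini's theorem yields
\begin{equation}\label{mellin}
\widehat{Df}(w)=\gamma(w)\widehat f(w),\qquad\re w=\kappa .
\end{equation}

Let $\kappa<2$. We have $J=Dg$ for $g(y):=y^2/(1+y^2)$, and
$$|J'(x)|=\big|E[g'(xY)+xYg''(xY)]\big|\le CE[\min(xY,(xY)^{-3})].$$
So $|J'(x)|\le Cx^s$, and (\ref{mellin}) applies to both $g$ and $J$. Hence
\begin{equation}\label{DJ}
\widehat{DJ}(w)=\frac{\pi\,\gamma(w)^2}{2\sin(\pi w/2)},\qquad\re w=\kappa .
\end{equation}

We shall use the following extension of Wiener's Tauberian theorem (\cite{rudin}, Theorem 7.2.4). \emph{Let $\mathcal A$ be a closed ideal of $L^1(\R)$, and suppose that the set of common zeros of the Fourier transforms of its elements is countable. Then $\mathcal A$ contains every integrable function whose Fourier transform vanishes on this set.}

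\subsection{Proof of Proposition \ref{p:tauber}}
Let $h(x):=q(\min(1,1/x))$, which is regularly varying with index $-\kappa$ at infinity. In Steps 1 and 2 we suppose $\kappa<2$.

\medskip
\emph{Step 1: compactness.}
As $J$ is continuous and positive, $P\{x<R\le2x\}\le Ch(x)$. Summing over dyadic scales, we get
\begin{equation}\label{apriori}
P\{R>x\}\le Ch(x),\qquad x>0 .
\end{equation}
With $f={\bf 1}_{(1,\infty)}$, (\ref{telescope}) reads $P\{R>x\}=\int p_Y(x/y)\nu(\mathrm dy)$. Choose $v\ge1$ with $P\{v<R\le v+\frac12\}>0$. This probability is a lower bound for $p_Y$ on $[v-\frac12,v]$. So $\nu([x,2x])\le Ch(x)$ for all $x>0$. By Potter's bounds, the measures $\nu_x:=\nu(x\,\cdot)/h(x)$ satisfy, for every small $\eta>0$,
$$
\nu_x([y,2y])\le C_\eta\max(y^{-\kappa-\eta},y^{-\kappa+\eta}),\qquad x\ge1,\ y>0 .
$$
Every sequence tending to infinity thus has a subsequence $(x_j)$ along which $\nu_x$ converges vaguely on $(0,\infty)$. The limit $\nu_\infty$ satisfies $\nu_\infty([y,2y])\le Cy^{-\kappa}$. The convergence extends to all continuous test functions that are $O(\min(1,y^{1+s}))$. These include $DJ$, and $Df$ for $f\in C_c^\infty(0,\infty)$. By (\ref{telescope}),
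\begin{equation}\label{limits}
\int DJ(ty)\,\nu_\infty(\mathrm dy)=t^\kappa\quad(t>0),\qquad\frac{E[f(R/x_j)]}{h(x_j)}\to\int Df\d\nu_\infty .
\end{equation}

\medskip
\emph{Step 2: identification of the limit.}
Let $c_0:=1/\widehat{DJ}(\kappa)>0$, and let $\sigma$ be the image under $\log$ of $y^\kappa\nu_\infty(\mathrm dy)-c_0\,\mathrm dy/y$. The variation of $\sigma$ on intervals of length one is uniformly bounded. For $\psi=DJ$ or $\psi=Df$, put $\psi^\sharp(v):=\ee^{\kappa v}\psi(\ee^{-v})$. This function is continuous and decays exponentially at $\pm\infty$, and its Fourier transform is $\xi\mapsto\widehat\psi(\kappa+i\xi)$. The first relation in (\ref{limits}) says that $(DJ)^\sharp*\sigma=0$.

Fix $\phi\in C_c(\R)$. As $\phi*\sigma$ is bounded, the set $\{u\in L^1(\R):u*\phi*\sigma=0\}$ is a closed ideal, and it contains $(DJ)^\sharp$. By (\ref{DJ}), its common zeros lie in $\{\xi:\gamma(\kappa+i\xi)=0\}$. This set is countable, since $\gamma$ is analytic and $\gamma(\kappa)>0$. By (\ref{mellin}), the Fourier transform of $(Df)^\sharp$ vanishes on it. So $(Df)^\sharp$ belongs to the ideal.

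Since $\phi$ is arbitrary, the continuous function $(Df)^\sharp*\sigma$ vanishes identically. Its value at $0$ gives $\int Df\d\nu_\infty=c_0\gamma(\kappa)\widehat f(\kappa)$, which does not depend on the subsequence. Thus
$$
\frac{P\{R/x\in\mathrm dy\}}{h(x)}\longrightarrow c_0\gamma(\kappa)\,y^{-\kappa-1}\d y
$$
vaguely on $(0,\infty)$. Together with (\ref{apriori}), this yields $P\{R>x\}\sim c_0\gamma(\kappa)h(x)/\kappa$, and $(D_\kappa)$ holds.

\medskip
\emph{Step 3: the case $\kappa=2$.}
The function $J_0(x):=J(x)/x^2$ is continuous and strictly decreasing, with $J_0(0^+)=2E[Y]<\infty$. For $x\ge2$,
$$
x^2h(x)-(x/2)^2h(x/2)=E\big[R^2\big(J_0(R/x)-J_0(2R/x)\big)\big]\ge cx^2P\{x<R\le2x\}.
$$
Since $x^2h(x)$ is slowly varying, $P\{x<R\le2x\}=o(h(x))$. Dyadic summation gives $P\{R>x\}=o(h(x))$. As $J\le1$, we also have $h(x)\le2E[Y]Q(x)+P\{R>x\}$. Hence $x^2P\{R>x\}=o(E[R^2;R\le x])$, so $E[R^2;R\le x]$ is slowly varying. \hfill$\Box$

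\section{Proof of Theorem \ref{t:main}}\label{s:thm1}

\subsection{Convergence in law}
Assume $(D_\kappa)$. If $E[R^2]=\infty$, then $a^{-2s}=o(Q(a))$. Theorem \ref{t:laplace} therefore gives $n\Lambda(z/a_n)=n\Phi(z/a_n)+o(1)$. Proposition \ref{p:abel}, for imaginary $z$, shows that the characteristic function of $(\tau(n)-B_n)/A_n$ converges to that of $\St_\kappa$. For $\kappa<1$ we have also used $n=o(a_n)$.

If $E[R^2]<\infty$, the conclusion is the usual central limit theorem, and we recall the argument. By the branching representation of \cite{kks}, $L_n$ differs by a tight sequence from a variable distributed as $Z_1+\dots+Z_n$. Here $Z_0=0$, and $Z_{k+1}$ is a sum of $Z_k+1$ conditionally independent geometric variables on $\{0,1,\dots\}$ with mean $\rho_{k+1}$. This chain is irreducible and aperiodic, and the geometric law with random mean $U$ is invariant. By coupling, we may take the chain stationary. Its mean is then $E[U]$ and its variance is $v:=E[RU]+\Var R$.

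With $m:=E[\rho]<1$, the variables $Z_{k+1}-m(Z_k+1)$ are stationary ergodic martingale differences of variance $(1-m^2)v$. So $(L_n-nE[U])/\sqrt n$ is asymptotically normal with variance $v(1+m)/(1-m)=K_2v$. This is the claim, since $\St_2$ has variance $2$.

\subsection{The local limit theorem}
After decreasing $r_0$, we have
\begin{equation}\label{lower}
\re\Lambda(-it)\ge cQ(1/|t|),\qquad0<|t|\le r_0 .
\end{equation}
If $E[R^2]=\infty$, this follows from Theorem \ref{t:laplace} and Proposition \ref{p:abel}. Otherwise $Q(1/|t|)\le Ct^2$, while (\ref{Pibounds}) and (\ref{spectral}) give $|\lambda|\le\max(\vartheta,\ee^{-cr^2})$. By Potter's bounds, (\ref{lower}) implies
\begin{equation}\label{dom}
n\re\Lambda(-2iu/A_n)\ge c|u|^{\kappa/2},\qquad1\le|u|\le r_0A_n/2 .
\end{equation}
For $m\in n+2\z$, Fourier inversion for the integer-valued variable $L_n$ gives
$$
\frac{A_n}2\p\{\tau(n)=m\}=\frac1{2\pi}\int_{|u|\le\pi A_n/2}\ee^{-iu(m-B_n)/A_n}\,\e\big[\ee^{iu(\tau(n)-B_n)/A_n}\big]\d u .
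$$
By (\ref{Pibounds}), the range $|u|>r_0A_n/2$ contributes $O(A_n\ee^{-cn})=o(1)$. On the remaining range, the error term of Theorem \ref{t:laplace} contributes $O(A_n\vartheta^n)=o(1)$, and (\ref{dom}) allows dominated convergence for the main term. So the characteristic function, restricted to the range of integration, converges in $L^1(\R)$ to that of $\St_\kappa$. This gives the statement uniformly in $m$.

\subsection{Necessity}
Suppose that $(L_n-\beta_n)/\alpha_n$ converges in law to a non-degenerate variable $W$, where $\alpha_n>0$.

\medskip
\emph{Step 1: $W$ is stable.}
By (\ref{Pibounds}), $\e[\ee^{itL_n}]\to0$ for $0<|t|\le\pi$. So no subsequence of $L_n-\beta_n$ is tight, and $\alpha_n\to\infty$.

Let $L_n^{(j)}$ be the number of left steps made from the sites strictly between $jn$ and $(j+1)n$ before $\tau((j+1)n)$. These variables, $j\ge0$, are i.i.d.\ under $\p$. The number of visits to $(-\infty,jn]$ after the first visit to $jn$ is finite, and its law depends on neither $j$ nor $n$. Hence, for fixed $k\ge1$, the sequence $L_{kn}-\sum_{j<k}L_n^{(j)}$ is tight. It follows that $(L_{kn}-k\beta_n)/\alpha_n$ converges in law to a sum of $k$ independent copies of $W$. By the convergence of types theorem, $W$ is stable with some index $\kappa\in(0,2]$, and $\alpha_{2n}/\alpha_n\to2^{1/\kappa}$.

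From now on $n$ runs through the powers of $2$, so that $\alpha_n=n^{1/\kappa+o(1)}$.

\medskip
\emph{Step 2: moments of $\rho$.}
Choose $u_0>0$ such that
\begin{equation}\label{threequarters}
\big|\e[\ee^{iu_0L_n/\alpha_n}]\big|\ge3/4\qquad\text{for all large }n.
\end{equation}
Take $\zeta=\ee^{iu_0/\alpha_n}$ and $M:=48/u_0$. For large $n$, (\ref{Pibounds}) gives $|\Pi_n|\le1/4$ on the event that $\ee^{V(j)-V(i)}>M\alpha_n$ for some $0\le i<j\le n$. This event therefore has probability at most $1/3$. Cutting $[0,n]$ into blocks of length $k$, we get $(1-P\{\ee^{V(k)}>M\alpha_n\})^{\lfloor n/k\rfloor}\ge2/3$. Hence
$$P\{\ee^{V(k)}>M\alpha_n\}\le k/n,$$
a bound which is trivial for $k>n$.

For $0<v<v'<\kappa$, we deduce that $P\{\ee^{V(k)}>x\}\le Ckx^{-v'}$ for all $k,x\ge1$, and so $E[\rho^v]^k\le Ck$. Thus $E[\rho^v]\le1$ on $[0,\kappa)$. As $\rho$ is not a.s.\ equal to $1$, strict convexity gives (\ref{moments}).

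\medskip
\emph{Step 3: regular variation of $q$.}
If $E[R^2]<\infty$, then $(D_2)$ holds and we are done. Otherwise we claim that $n\alpha_n^{-2s}\to0$. This is clear for $\kappa<2$. For $\kappa=2$, we have $s=1$, and $q(t)/t^2\to\infty$ as $t\to0$ by monotone convergence. So $\re\Lambda(-it)/t^2\to\infty$. But $n\re\Lambda(-iu_0/\alpha_n)$ is bounded, by (\ref{threequarters}) and Theorem \ref{t:laplace}. This proves the claim.

Theorem \ref{t:laplace} now gives
$$nq(u/\alpha_n)\longrightarrow-\log\big|E[\ee^{iuW}]\big|=cu^\kappa,$$
locally uniformly in $u>0$. Since $\alpha_{2n}/\alpha_n$ is bounded, every small $t>0$ can be written $u/\alpha_n$ with $u$ in a fixed compact subset of $(0,\infty)$. Hence $q(bt)/q(t)\to b^\kappa$ as $t\to0$, for every $b>0$. Proposition \ref{p:tauber} yields $(D_\kappa)$. \hfill$\Box$

\section{Proof of Theorem \ref{t:position}}\label{s:thm2}

\subsection{An inversion formula for the position}

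\begin{lemma}\label{l:position}
Under the assumption of Theorem \ref{t:laplace}, and for $r_0$ small enough, there is a bounded function $\tilde c$, with $\tilde c(t)\to1$ as $t\to0$, such that
$$
\p\{X_n=x\}=\frac1{2\pi}\int_{-r_0}^{r_0}\tilde c(t)\,\ee^{-it(n+x)/2-x\Lambda(-it)}\Big(\frac{2\Lambda(-it)}{-it}-1\Big)\d t+O(\ee^{-cx}),
$$
uniformly in $x\ge2$ and $n\in x+2\z$, $n\ge0$.
\end{lemma}

\begin{proof}
Let $z=-it$ and $\zeta=\ee^{it}$, where $0<|t|\le\pi$. The series $\Gamma_x:=\sum_{k\ge0}\zeta^kP^0_\omega\{X_{x+2k}=x\}$, $x\ge0$, converges absolutely by transience. For $x\ge1$, it satisfies $\Gamma_x=\omega_{x-1}\Gamma_{x-1}+\zeta(1-\omega_{x+1})\Gamma_{x+1}$. In terms of the current
$$I_x:=\omega_x\Gamma_x-(1-\omega_{x+1})\Gamma_{x+1},$$
this reads $I_{x-1}-I_x=\eps(1-\omega_{x+1})\Gamma_{x+1}$. Since $\Gamma_x=I_x+(1-\omega_x)\Gamma_x+(1-\omega_{x+1})\Gamma_{x+1}$, we get
\begin{equation}\label{flux}
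\Gamma_x=I_x+\frac{I_{x-2}-I_x}\eps,\qquad x\ge2 .
\end{equation}

We now compute $I_x$. Let $\sigma_x$ be the expected weight under $P_\omega^{x+1}$ of the path stopped at $\tau(x)$, on the event $\{\tau(x)<\infty\}$, its last step not being counted. Summing over the successive crossings of the edge $\{x,x+1\}$, we find
$$
\omega_x\Gamma_x=\frac{\varphi_0\cdots\varphi_x}{1-\sigma_x\zeta\varphi_x},\qquad(1-\omega_{x+1})\Gamma_{x+1}=\sigma_x\,\omega_x\Gamma_x .
$$
Therefore
$$
I_x=\frac{\varphi_0\cdots\varphi_x}{1+y_xW_x},\qquad W_x:=\frac{\sigma_x}{1-\sigma_x}.
$$
The variable $W_x$ depends only on $(\omega_i)_{i>x}$. With $U_x:=\sum_{k\ge1}\rho_{x+1}\cdots\rho_{x+k}$, the gambler's ruin formula gives $|\sigma_x|\le U_x/(1+U_x)$, so that $|W_x|\le U_x$.

The first-step equation $\sigma_x=1-\omega_{x+1}+\omega_{x+1}\zeta\sigma_{x+1}\sigma_x$ can be written $\eps W_x=\rho_{x+1}F(\eps W_{x+1})$. Kill the walk at a distant site, use $F(\cone)\subset\cone$ inductively, and let this site tend to infinity. We obtain $\eps W_x\in\cone$. For $y\in\cone$, the arguments of $y/\eps$ and $\eps W_x$ have opposite signs and lie in $[-\pi/2,\pi/2]$, so $\re(yW_x)\ge0$. Consequently
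\begin{equation}\label{Ibounds}
|I_x|\le|\varphi_0\cdots\varphi_x|,\qquad E|I_x-1|\le C(x+1)r^s,
\end{equation}
and the function $f(y):=E[(1+yW_0)^{-1}]$ satisfies $f(0)=1$ and $\|f\|\le C$.

By (\ref{flux}) and (\ref{Ibounds}), $E|\Gamma_x|$ is integrable in $t$. Quenched Fourier inversion and Fubini's theorem give
$$\p\{X_n=x\}=\frac1{2\pi}\int_{-\pi}^\pi\ee^{-it(n-x)/2}E[\Gamma_x]\d t .$$
The range $|t|>r_0$ contributes $O(\ee^{-cx})$, by (\ref{Pibounds}). For $|t|\le r_0$, Proposition \ref{p:main} gives $E[I_x]=\ell(f)\lambda^{x+1}+e_x$ with $|e_x|\le C\vartheta^x$. By (\ref{Ibounds}) and $|1-\lambda|\le Cr^s$, we also have $|e_{x-2}-e_x|\le Cxr^s$. The geometric mean of these two bounds gives
$$|e_{x-2}-e_x|/r\le C(x\vartheta^x)^{1/2}r^{s/2-1},$$
whose integral in $t$ is $O(\ee^{-cx})$. The main term of $E[\Gamma_x]$ is
$$
\ell(f)\lambda^{x-1}\frac{1-\zeta\lambda^2}{1-\zeta}=\frac{\ell(f)}\lambda\,\ee^{x(z-\Lambda(z))}\,\frac{1-\ee^{z-2\Lambda(z)}}{1-\ee^{-z}} .
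$$
Since $\ell(f)/\lambda\to1$ and $\Lambda(z)\to0$ as $t\to0$, the lemma follows.
\end{proof}

\subsection{The case $\kappa<1$}
It suffices to consider $x=x(n)\in n+2\z$ with $x/d_n\to\xi\in(0,\infty)$. Note that $d_n=n^{\kappa+o(1)}$, so $x/n\to0$. Put $t=2u/n$ in Lemma \ref{l:position}. By Theorem \ref{t:laplace} and Proposition \ref{p:abel},
$$d_n\Lambda(-2iu/n)\to(-iu)^\kappa,\qquad|2\Lambda(-it)+it|\le CQ(1/|t|).$$
By Potter's bounds and (\ref{lower}), the integrand in $u$, multiplied by $d_n$, is bounded by $C|u|^{\kappa/2-1}$ for $|u|\le1$, and by $C|u|\exp(-c|u|^{\kappa/2})$ for $|u|\ge1$. Hence
$$
\frac{d_n}2\p\{X_n=x\}\longrightarrow\frac1{2\pi}\int_\R(-iu)^{\kappa-1}\ee^{-iu-\xi(-iu)^\kappa}\d u .
$$
The limit is $g_\kappa(\xi)$, as one sees by differentiating in $\xi$ the inversion formula
$$
P\{\St_\kappa^{-\kappa}>\xi\}=P\{\xi^{1/\kappa}\St_\kappa<1\}=\frac12+\frac1{2\pi}\,{\rm p.v.}\!\int_\R\frac{\ee^{-iu-\xi(-iu)^\kappa}}{-iu}\d u .
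$$

\subsection{The case $\kappa\ge1$}
The function $w(a):=2\mu(a)-1$ is slowly varying and eventually larger than $1$, and $aQ(a)=o(w(a))$. As $s>1/2$, Theorem \ref{t:laplace} and Proposition \ref{p:abel} give
$$\frac{2\Lambda(-it)}{-it}-1\sim w(1/|t|),\qquad t\to0 .$$
Put $t=2u/A_x$ in Lemma \ref{l:position}. By Theorems \ref{t:main} and \ref{t:laplace}, $\ee^{-it(B_x+x)/2-x\Lambda(-it)}$ tends to $E[\ee^{iu\St_\kappa}]$ as $x\to\infty$. The ratio $w(1/|t|)/w(a_x)$ tends to $1$ and is at most $C\max(|u|^{1/2},|u|^{-1/2})$. With (\ref{dom}), dominated convergence gives
\begin{equation}\label{LLTx}
\p\{X_n=x\}=\frac{2w(a_x)}{A_x}\Big(f_\kappa\Big(\frac{n-B_x}{A_x}\Big)+o(1)\Big),\qquad x\to\infty,
\end{equation}
uniformly in $n\in x+2\z$.

If $x'\sim x\to\infty$, then $a_{x'}\sim a_x$ and
$$B_{x'}-B_x=(x'-x)w(a_x)+o(a_x).$$
This is obvious for $\kappa>1$. For $\kappa=1$, it follows from
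$$x|\mu(a_{x'})-\mu(a_x)|\le\max(a_x,a_{x'})\,x|Q(a_{x'})-Q(a_x)|=o(a_x).$$
Moreover $w(a_x)=o(a_x)$ and $a_x=o(xw(a_x))$. So $B_x\to\infty$, $B_{x_n}=n+o(A_{x_n})$, $d_n\to\infty$ and $d_n=o(x_n)$. For $x-x_n=O(d_n)$, we conclude that
$$\frac{A_x}{w(a_x)}\sim d_n,\qquad\frac{n-B_x}{A_x}=-\frac{x-x_n}{d_n}+o(1).$$
Thus (\ref{LLTx}) is the announced estimate.

In both cases, convergence in law follows by summing the local estimate over compact intervals of $\mathcal I$. \hfill$\Box$

\section{Proof of Corollary \ref{c:counter}}\label{s:cor}

Let $w_j:=2^{-j-1}$ and $M_0:=2$. We shall choose numbers $M_j\ge2M_{j-1}$, and set
$$P\{\rho=M_j\}=p_j:=w_jM_j^{-\kappa},\qquad j\ge1 .$$
The remaining mass exceeds $1/2$. We spread it with a density on $(0,1)$, so that $E[\rho^\kappa;\rho<1]=1/2$. Then $E[\rho^\kappa]=1$, and $\log\rho$ is non-lattice.

Let $R^{(j)}$ be the series $R$ formed with the variables $\rho_i{\bf 1}_{\{\rho_i<M_j\}}$, and put $\kappa_j:=\kappa+w_j/\log M_{j-1}$. Whatever the later choices,
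$$E[\rho^{\kappa_j};\rho<M_j]\le\ee^{w_j}(1-w_j)<1 .$$
So $P\{R^{(j)}>x\}\le C_jx^{-\kappa_j}$, where $C_j$ depends only on $\kappa$, $j$ and $M_{j-1}$. As $\kappa_j>\kappa$, we can choose $M_j$ so large that $C_j(M_j/j)^{-\kappa_j}\le p_j$. This completes the construction.

Since $E[\rho^{\kappa/2}]<1$, we have, for $y\ge2$,
$$\sum_{k\ge0}P\{\ee^{V(k)}R'>1/y\}\le\sum_{k\ge0}\min\big(1,Cy^{\kappa/2}E[\rho^{\kappa/2}]^k\big)\le C\log y .$$
Let $2\le b\le j$. If $R>2M_j/b$, then either $R^{(j)}>M_j/j$, or there is $k\ge1$ with $\rho_k\ge M_j$ and $\sum_{l\ge k}\ee^{V(l)}>M_j/b$. Hence
$$
P\{R>2M_j/b\}\le p_j+C\sum_{i\ge j}p_i\log(bM_i/M_j)\le Cp_j\log b,
$$
with $C$ independent of $b$ and $j$. On the other hand, $P\{R>M_j\}\ge p_j$.

If $(D_{\kappa'})$ held for some $\kappa'<2$, letting $j\to\infty$ would give $(b/2)^{\kappa'}\le C\log b$ for all $b\ge2$, which is false. Condition $(D_2)$ fails as well, since it would imply $E[\rho^\kappa]<1$ by (\ref{moments}). Theorem \ref{t:main} concludes the proof. \hfill$\Box$

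\section{The lattice case}\label{s:lattice}

Theorem \ref{t:laplace} remains useful when there is no limit law. As an example, we keep the moment assumptions of \cite{esz} and remove the non-lattice condition. Oscillations in this situation go back to an example in \cite{solomon}, and those of the tail of $R$ are studied in \cite{kevei2}.

\begin{proposition}
Assume that $E[\rho^\kappa]=1$ and $\tilde m:=E[\rho^\kappa\log\rho]<\infty$ for some $\kappa\in(0,1)$, and that the support of $\log\rho$ generates the group $h\z$, $h>0$. Put $w_l:=\kappa+2\pi il/h$ and
$$
\Theta(x):=\frac\pi{\tilde m}\sum_{l\in\z}\frac{\gamma(w_l)^2}{\sin(\pi w_l)}\,x^{2\pi il/h},\qquad x>0 .
$$
Then, for every $u>0$,
$$
\e\big[\ee^{-u\tau(n)/n^{1/\kappa}}\big]=\exp\big\{-(2u)^\kappa\,\Theta(2un^{-1/\kappa})\big\}+o(1).
$$
The hitting times have a non-degenerate limit law, under some normalization, if and only if $\gamma(w_l)=0$ for all $l\ne0$.
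\end{proposition}

\begin{proof}
Let $g_0(y):=y/(1+y)$ and $\psi:=D(Dg_0)$. Then $|\psi(y)|\le\min(1,y)$, and (\ref{mellin}) gives $\widehat\psi(w)=\pi\gamma(w)^2/\sin(\pi w)$ for $\re w=\kappa$. Also $\Phi(x)=E[Dg_0(xR)]$ for $x>0$.

We have $\nu(\{\ee^{jh}\})=\ee^{-\kappa jh}u_j$, where $u_j$ is the expected number of visits of $V$ to $jh$ when the law of $\rho$ is tilted by $\rho^\kappa$. The sequence $(u_j)_{j\in\z}$ is bounded, and $u_j\to h/\tilde m$ as $j\to+\infty$ by the renewal theorem (\cite{feller}, XI.9). By (\ref{telescope}),
$$
x^{-\kappa}\Phi(x)=\frac h{\tilde m}\sum_{j\in\z}(x\ee^{jh})^{-\kappa}\psi(x\ee^{jh})+o(1),\qquad x\to0 .
$$
The main term is a continuous $h$-periodic function of $\log x$, with Fourier coefficients $\widehat\psi(w_l)/\tilde m$. These decay exponentially, since $|\gamma(w_l)|\le C|w_l|$. So the main term equals $\Theta(x)$, and Theorem \ref{t:laplace} gives the first claim.

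If $\Theta$ is constant, then it is positive, and $\tau(n)/n^{1/\kappa}$ has a stable limit. Conversely, a limit law implies $(D_{\kappa'})$ for some $\kappa'$. Here $\kappa'=\kappa$, because $E[R^v]$ is finite exactly for $v<\kappa$. By Proposition \ref{p:abel}, $x^{-\kappa}\Phi(x)$ is then slowly varying at $0$, which forces $\Theta$ to be constant.
\end{proof}

We do not know whether all the coefficients $\gamma(w_l)$, $l\ne0$, can vanish simultaneously. So we do not claim that every lattice environment fails to have a limit law.

\end{document}
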